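\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[top=3cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\V{{\mathcal V}}
\def\I{{\mathcal I}}
\def\Q{{\mathsf Q}}
\def\one{{\mathbf 1}}
\def\Aut{{\mathrm{Aut}}}
\def\capa{{\mathrm{cap}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Infinite clusters in the vacant set of random interlacements]{Simultaneous uniqueness and non-uniqueness for the vacant set of random interlacements on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

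\begin{abstract}
We determine the possible phases of the vacant set of random interlacements on every unimodular vertex-transitive transient graph. Almost surely, for all levels at once, there is a unique infinite cluster below a first threshold, there are infinitely many between it and the critical level, and there are none above. The infinite clusters are indistinguishable. On amenable graphs, uniqueness holds simultaneously at all levels. On nonamenable ones, there is no infinite cluster at the critical level, and every nonamenable finitely generated group has a Cayley graph with a phase of non-uniqueness. The proofs replace finite energy by an exchange of the futures of crossing trajectories.
\end{abstract}

\maketitle

\section{Introduction}

Random interlacements were constructed by Sznitman \cite{Sznitman} on the lattices of dimension at least three and by Teixeira \cite{Teixeira-RI} on general transient graphs. Their complement, the vacant set, is a dependent percolation model in which even the number of infinite components is hard to determine. At a fixed level there is at most one on the lattice, by a theorem of Teixeira \cite{Teixeira-U}. Mu and Sapozhnikov \cite{MS} extended this to all vertex-transitive amenable transient graphs. Here we remove the assumption of amenability and treat all levels at once.

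\smallskip

Throughout, $G=(V,E)$ is a connected, locally finite, simple, vertex-transitive graph on which simple random walk is transient. We write $d$ for its degree, $o$ for a fixed vertex and $\rho$ for the norm of the transition operator of the walk on $\ell^2(V)$. The graph is \emph{amenable} if it has finite sets of vertices with arbitrarily small ratio of boundary to volume; this is equivalent to $\rho=1$. It is \emph{unimodular} if
\begin{equation}\label{eq:MTP}
\sum_{y\in V}F(o,y)=\sum_{y\in V}F(y,o)
\end{equation}
for every $F:V^2\to[0,\infty]$ that is invariant under the diagonal action of $\Aut(G)$. All Cayley graphs and all amenable vertex-transitive graphs are unimodular. For these facts see \cite[Chapters 6 and 8]{LP}.

\smallskip

The interlacement point process $\omega$ is a Poisson cloud of doubly infinite random walk trajectories carrying positive labels, see Section~\ref{sec:RI}. The trajectories with label at most $u$ cover a set $\I^u$. The \emph{vacant set} $\V^u=V\setminus\I^u$ decreases with $u$ and satisfies
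\begin{equation}\label{eq:cap}
\P[K\subseteq\V^u]=e^{-u\,\capa(K)}\quad\text{for finite }K\subset V.
\end{equation}
We call its connected components \emph{clusters}. Let $N(u)$ be the number of infinite clusters of $\V^u$, let $\V^u_\infty$ be their union, and put
\[
\theta(u)=\P[o\in\V^u_\infty],\qquad u_*=\sup\{u>0:\theta(u)>0\}\in[0,\infty],
\]
with $\sup\emptyset=0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a vertex-transitive transient graph. For each $u>0$, $N(u)$ is almost surely equal to a constant, which is $0$, $1$ or $\infty$.

If $G$ is unimodular, then there is a constant $u_1\in[0,u_*]$ such that the following statements hold on one event of probability one.
\begin{enumerate}[(a)]
\item For all $0<u<v<u_*$, every infinite cluster of $\V^u$ contains an infinite cluster of $\V^v$.
\item For all $u>0$,
\[
N(u)=\begin{cases}1&\text{if }u<u_1,\\ \infty&\text{if }u_1<u<u_*,\\ 0&\text{if }u>u_*.\end{cases}
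\]
\item If $G$ is amenable, then $u_1=u_*$ and $N(u)\le1$ for all $u>0$.
\item If $G$ is nonamenable, then $0<u_*<\infty$ and $N(u_*)=0$.
\end{enumerate}
\end{theorem}

Part (c) strengthens the theorem of \cite{MS}, which we use, by showing that there are no exceptional levels. Where uniqueness fails, the clusters still cannot be told apart. A \emph{cluster property at level $u$} is a measurable $\{0,1\}$-valued function $h(\omega,x)$ that is invariant under the diagonal action of $\Aut(G)$ and constant in $x$ on each cluster of $\V^u(\omega)$. It may depend on all the trajectories and all the labels.

\begin{theorem}\label{thm:indist}
Let $G$ be a unimodular vertex-transitive transient graph and let $u>0$. Almost surely, a given cluster property at level $u$ takes the same value on all infinite clusters of $\V^u$.
\end{theorem}

Our last theorem shows that amenability is the right hypothesis for uniqueness. Let $\mathrm{cost}(G)$ be the infimum of $\frac12\E[\deg_H(o)]$ over all $\Aut(G)$-invariant random connected spanning subgraphs $H$ of $G$. By Gaboriau \cite{Gaboriau}, it exceeds $1$ for every Cayley graph of a group with positive first $\ell^2$-Betti number.

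\begin{theorem}\label{thm:converse}
Let $G$ be a unimodular vertex-transitive nonamenable graph.
\begin{enumerate}[(a)]
\item If $\mathrm{cost}(G)>1$ or $\rho\log d\le\frac1{10}$, then $u_1<u_*$.
\item One can add to $G$ an $\Aut(G)$-invariant set of edges of bounded length so that the new graph satisfies $u_1<u_*$.
\end{enumerate}
In particular, a finitely generated group with transient Cayley graphs is amenable if and only if, on each of its Cayley graphs and for each $u>0$, $N(u)\le1$ almost surely.
\end{theorem}

We expect that $u_1<u_*$ on every nonamenable vertex-transitive graph, but we do not prove this. The corresponding conjecture of Benjamini and Schramm \cite{BS} for Bernoulli bond percolation is settled in the recent preprint \cite{OpenAI}, by arguments that use the independence of edges and the BK inequality. We also leave open whether the second half of Theorem~\ref{thm:main} holds without unimodularity.

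\smallskip

For Bernoulli percolation, the analogues of our results are classical. The trichotomy $0,1,\infty$ is due to Newman and Schulman \cite{NS}, and simultaneous uniqueness on the lattice to Alexander \cite{Alexander}. Parts (a) and (b) of Theorem~\ref{thm:main} correspond to theorems of H\"aggstr\"om, Peres and Schonmann \cite{HP,Schonmann,HPS}, and part (d) to that of Benjamini, Lyons, Peres and Schramm \cite{BLPS}. Theorem~\ref{thm:indist} corresponds to the theorem of Lyons and Schramm \cite{LS}, and Theorem~\ref{thm:converse} to results in \cite{Lyons,PSN,Thom}.

Among dependent models, Mu and Sapozhnikov \cite{MS-Boolean} proved indistinguishability and uniqueness monotonicity for Boolean models, where a local change has only a local effect. Panagiotis and Stauffer \cite{PS} proved uniqueness at fixed supercritical parameters, on amenable graphs, for a class of monotone automata without insertion tolerance. For interlacements, Collin \cite{Collin} studied zero-one laws on general graphs, and on the lattice there are strong quantitative forms of local uniqueness, see \cite{GRS}.

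\smallskip

The difficulty is that the vacant set does not have finite energy. Deleting the trajectories that meet a finite set $K$ makes $K$ vacant, but it also frees infinitely many other vertices. In \cite{MS}, these trajectories are instead rerouted through the rest of $\I^u$. This requires $\I^u$ to be connected, which fails for small $u$ on every nonamenable vertex-transitive graph \cite{TT}.

Our main tool is \emph{switching}: two trajectories that cross exchange their futures, and the set they cover does not change. Rewirings of this kind are familiar for loop soups, see \cite{Werner}. We use switching twice. First, it shows that distant parts of an infinite cluster typically meet different trajectories. This yields a zero-one law for the labels (Proposition~\ref{prop:01}), from which Theorem~\ref{thm:main}(a) follows for all clusters except those that appear exactly at some random level. Second, on a nonamenable graph, it shows that such a cluster touches each of the trajectories bounding it only finitely often (Lemma~\ref{l:contacts}). Seen from that cluster, deleting a trajectory is then a local change.

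\smallskip

One consequence of Theorem~\ref{thm:main} is that $\theta$ is continuous on $(0,\infty)$ for every nonamenable unimodular $G$, see Remark~\ref{rem:continuity}.

\smallskip

In Section~\ref{sec:RI} we define the model and describe the modifications of trajectories that we use. Theorems~\ref{thm:main} and \ref{thm:indist} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:converse} in Section~\ref{sec:converse}.

\section{Random interlacements}\label{sec:RI}

We write $\mathsf P_x$ for the law of simple random walk $(X_n)_{n\ge0}$ started at $x$, $p_n(x,y)$ for its transition probabilities and $g=\sum_{n\ge0}p_n$ for its Green function. Both $p_n$ and $g$ are symmetric. The ball of radius $r$ around $x$ is $B(x,r)$, and $\overline S$ denotes a set $S\subseteq V$ together with its neighbors.

\subsection{The interlacement point process}

Consider the nearest neighbor paths $w:\Z\to V$ that visit each vertex finitely often. A \emph{trajectory} is such a path modulo the time shifts $\sigma_n$. We use the same letter for a trajectory, a parametrization of it and its range. The number of visits of $w$ to $x$ is $\ell_w(x)$.

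Let $\Q_x$ be the law of the path whose forward and backward halves are independent simple random walks from $x$. By \cite[Theorem~2.1]{Teixeira-RI}, there is a unique $\sigma$-finite measure $\nu$ on trajectories whose restriction to those meeting a finite set $K$ is the image of
\[
\sum_{x\in K}\Q_x\big[\,\cdot\,;\ w(n)\notin K\text{ for all }n<0\big].
\]
The total mass of this restriction is the capacity $\capa(K)\le|K|$. For measurable $F\ge0$,
\begin{equation}\label{eq:palm}
\int\sum_{n\in\Z}F(\sigma_nw)\,\nu(dw)=\sum_{x\in V}\Q_x[F].
\end{equation}
Indeed, suppose that $F$ vanishes unless $w(0)=x$, and take $K=\{x\}$. An excursion from $x$ has the same probability as its reversal. Hence the $k$-th visit to $x$ contributes the $\Q_x$-integral of $F$ over the paths with exactly $k-1$ visits to $x$ at negative times, and we sum over $k$. In particular, $\ell_w(x)\nu(dw)$ is the image of $\Q_x$, and
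\begin{equation}\label{eq:moments}
\int\ell_w(x)\,\nu(dw)=1,\qquad\int\ell_w(x)\ell_w(y)\,\nu(dw)\le2g(x,y).
\end{equation}

Under $\P$, $\omega$ is a Poisson point process of pairs $(w,t)$, $t>0$, with intensity $\nu\otimes dt$. We call $t$ the \emph{label} of $w$. Let $\iota^u$ be the collection of trajectories with label at most $u$, with the labels forgotten, and let $T(x)$ be the smallest label of a trajectory visiting $x$. Then
\[
\V^u=\{x:T(x)>u\}=\bigcup_{s>u}\V^s.
\]
We will often use the Mecke equation \cite[Chapter~4]{LaPe}: for measurable $F\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{(w,t)\in\omega}F(\omega-\delta_{(w,t)},w,t)=\int\E[F(\omega,w,t)]\,\nu(dw)\,dt.
\end{equation}

\subsection{Invariance and mass transport}

We call a random object \emph{invariant} if it is a measurable function of $\omega$ that commutes with $\Aut(G)$.

By the Cauchy--Schwarz inequality, $p_n(x,y)\le p_{2\lfloor n/2\rfloor}(o,o)$. Hence $g(o,y)\to0$ as $y\to\infty$. By \eqref{eq:moments}, the $\nu$-measure of the trajectories meeting two distant balls of a given radius tends to $0$. Every event can be approximated by events that depend only on the trajectories with bounded label meeting a ball. It follows that $\P$ is \emph{mixing}: for any events $A,A'$ and automorphisms $\gamma$,
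\[
\P[A\cap\gamma A']\to\P[A]\,\P[A']\quad\text{as }\gamma o\to\infty.
\]
So invariant events are trivial, and $N(u)$ is almost surely constant for each $u$.

If $S$ is an invariant random set and $X$ is an independent simple random walk, then the sequence $\one\{X_n\in S\}$ is stationary by transitivity. Its correlations tend to $0$ by mixing. By Birkhoff's theorem, for almost every $\omega$ and every $x$,
\begin{equation}\label{eq:freq}
\lim_{n\to\infty}\frac1n\sum_{k<n}\one\{X_k\in S\}=\P[o\in S]\qquad\mathsf P_x\text{-almost surely}.
\end{equation}
We call a limit of this form the \emph{frequency} of $S$.

Now let $G$ be unimodular. By \eqref{eq:MTP}, if vertices send mass to one another by an invariant rule, and the expected mass sent by $o$ is finite, then almost surely no vertex receives infinite mass. Next, consider an invariant family of disjoint finite sets, and let $D(x)$ be the member containing $x$, or $\emptyset$ if there is none. For invariant $F(\omega,x)\ge0$, spreading $F(\omega,x)$ evenly over $D(x)$ gives
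\begin{equation}\label{eq:average}
\E\big[F(\omega,o);D(o)\ne\emptyset\big]=\E\Big[\frac1{|D(o)|}\sum_{x\in D(o)}F(\omega,x);D(o)\ne\emptyset\Big].
\end{equation}
Take $F(\omega,x)=\sum_{y\in D(x)}p_n(x,y)$ and use $\sum_{x,y\in D}p_n(x,y)\le\rho^n|D|$. This gives an inequality of Schramm (see \cite{Kozma}):
\begin{equation}\label{eq:schramm}
\E\sum_{y\in D(o)}p_n(o,y)\le\rho^n.
\end{equation}

\subsection{Modifications of trajectories}

We use three operations on a configuration.
\begin{itemize}
\item \emph{Deletion}: remove one trajectory.
\item \emph{Rerouting}: replace a finite segment of one trajectory by a finite path with the same endpoints, keeping the label.
\item \emph{Switching}: given two different trajectories with $w(m)=w'(n)$, exchange $w[m,\infty)$ and $w'[n,\infty)$. The labels stay with the pasts.
\end{itemize}

\begin{lemma}\label{l:modify}
Let $\mathcal A$ be an event of probability one. For almost every $\omega$:
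\begin{enumerate}[(a)]
\item for every $x$ and $\Q_x\otimes dt$-almost every $(w,t)$, we have $\omega+\delta_{(w,t)}\in\mathcal A$;
\item every configuration obtained from $\omega$ by finitely many deletions, reroutings and switchings belongs to $\mathcal A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:mecke},
\[
\int\P[\omega+\delta_{(w,t)}\notin\mathcal A]\,\nu(dw)\,dt=\E\sum_{(w,t)\in\omega}\one\{\omega\notin\mathcal A\}=0.
\]
This gives (a), since the image of $\Q_x$ is absolutely continuous with respect to $\nu$.

For (b), it suffices to treat a single operation, because the conclusion is again an event of probability one and the argument can be iterated. By \eqref{eq:mecke}, the expected number of deletions leading out of $\mathcal A$ is $\int\P[\mathcal A^c]\,d\nu\,dt=0$.

Fix finite paths $\pi,\pi'$ from $x$ to the same endpoint. For a path $w$ whose forward half begins with $\pi$, let $\tilde w$ be the path with this segment replaced by $\pi'$. By \eqref{eq:palm} and \eqref{eq:mecke}, the expected number of replacements of $\pi$ by $\pi'$ leading out of $\mathcal A$ is
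\[
\int\P[\omega+\delta_{(\tilde w,t)}\notin\mathcal A]\,\one\{w\text{ begins with }\pi\}\,\Q_x(dw)\,dt.
\]
The map $w\mapsto\tilde w$ sends this restriction of $\Q_x$ to $d^{|\pi'|-|\pi|}$ times another restriction of $\Q_x$. So the integral vanishes by (a).

Likewise, the expected number of switchings at $x$ leading out of $\mathcal A$ is at most
\[
\int\P[\omega+\delta_{(\tilde w,t)}+\delta_{(\tilde w',t')}\notin\mathcal A]\,\Q_x(dw)\,\Q_x(dw')\,dt\,dt',
\]
where now $(\tilde w,\tilde w')$ is $(w,w')$ with the forward halves exchanged. This exchange preserves $\Q_x\otimes\Q_x$, so the integral vanishes by two applications of (a).
\end{proof}

We close the section with the two earlier results that we need for amenable graphs.

\begin{proposition}\label{prop:known}
Let $G$ be a vertex-transitive amenable transient graph and fix $u>0$.
\begin{enumerate}[(a)]
\item {\upshape(\cite[Theorem~3.3]{TT})} The set $\I^u$ is almost surely connected.
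\item {\upshape(\cite[Theorem~1.1]{MS})} Almost surely, $N(u)\le1$.
\end{enumerate}
\end{proposition}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:indist}}\label{sec:main}

We first prove the trichotomy (Proposition~\ref{prop:trichotomy}). From Section~\ref{sec:01} on, $G$ is unimodular. Proposition~\ref{prop:constant} compares infinite clusters at fixed levels. It says nothing about infinite clusters that fall apart into finite pieces as soon as the level is raised. These are excluded below $u_*$ in Proposition~\ref{prop:newborn} and, for nonamenable graphs, at $u_*$ in Proposition~\ref{prop:critical}. We combine the results in Section~\ref{sec:conclusion}.

\subsection{Ruling out a finite number greater than one}

The following argument uses cluster frequencies, in the spirit of \cite{LS}. It does not need unimodularity.

\begin{proposition}\label{prop:trichotomy}
For every $u>0$, almost surely $N(u)\in\{0,1,\infty\}$.
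\end{proposition}

\begin{proof}
Suppose that $N(u)=k$ almost surely, with $2\le k<\infty$. Color the infinite clusters by a uniformly chosen bijection with $\{1,\dots,k\}$, and give color $0$ to all other vertices. The colors seen by an independent simple random walk form a stationary sequence. By Birkhoff's theorem each color has a frequency $f_i$, and
\[
\P[X_0\text{ has color }i,\ f_i=0]=\E[f_i;f_i=0]=0.
\]
Together with \eqref{eq:freq}, this shows that the following event $\mathcal A$ has probability one: $N(u)=k$, the set $\V^u_\infty$ has frequency $\theta(u)$ under every $\mathsf P_x$, and for $x\in\V^u_\infty$ the cluster of $x$ has positive frequency $\mathsf P_x$-almost surely.

Take a typical $\omega$ and a finite connected set $K$ meeting all its infinite clusters. Delete the finitely many trajectories of $\iota^u$ that meet $K$, and call the result $\omega'$. By Lemma~\ref{l:modify}, $\omega'\in\mathcal A$. One cluster of $\V^u(\omega')$ contains all of $\V^u_\infty(\omega)$, so there is another infinite cluster $C$ disjoint from $\V^u_\infty(\omega)$. For a walk started in $C$, the set $\V^u_\infty(\omega)$ has frequency $\theta(u)$ and $C$ has positive frequency. Then $\V^u_\infty(\omega')$ has frequency greater than $\theta(u)$, a contradiction.
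\end{proof}

\subsection{A zero-one law for the labels}\label{sec:01}

Fix $v>0$. As in \cite{LS}, consider the walk on $\V^v$ that picks a uniform neighbor in $G$, moves there if it lies in $\V^v$, and otherwise stays put. Let $q_n(x,y)$ be its $n$-step transition probability if $x\in\V^v_\infty$, and $0$ otherwise. The kernel $q_n$ is symmetric and depends only on $\V^v$. The walk is not positive recurrent on an infinite cluster, so $q_n(x,y)\to0$ as $n\to\infty$. By \eqref{eq:MTP}, every invariant $F(\omega,x)\ge0$ satisfies
\begin{equation}\label{eq:stationary}
\E\sum_yq_n(o,y)F(\omega,y)=\E\big[F(\omega,o);o\in\V^v_\infty\big].
\end{equation}
For $R\ge0$ and $S\subseteq V$, put
\[
\phi_n(S)=\sum_yq_n(o,y)\,\one\{B(y,R)\cap S\ne\emptyset\}.
\]
This set function is increasing, subadditive and at most $1$. If $S$ is finite, $\phi_n(S)\to0$.

The next lemma says that the walk does not follow any one trajectory. The reason is that a trajectory could have been switched with any of the many others that it crosses, while only a few trajectories pass near the position of the walk.

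\begin{lemma}\label{l:separation}
For every $R\ge0$,
\[
\lim_{n\to\infty}\E\sum_{w\in\iota^v}\one\{w\cap B(o,R)\ne\emptyset\}\,\phi_n(w)=0.
\]
\end{lemma}

\begin{proof}
It suffices to show that $\E\sum_{w\in\iota^v}\ell_w(x)\phi_n(w)\to0$ for each $x$. Let $W$ have law $\Q_x$ and be independent of $\omega$. Define $\psi_n$ like $\phi_n$, with $\V^v\setminus W$ in place of $\V^v$. By \eqref{eq:palm} and \eqref{eq:mecke}, the expectation in question equals $v\,\E\psi_n(W)$. By time reversal it is at most $2va_n$, where
\[
a_n=\E\,\psi_n\big(W[0,\infty)\big).
\]

For $k\ge1$ let $Z_k=\sum_{w\in\iota^v}\ell_w(W(k))$. We claim that
\begin{equation}\label{eq:switch}
\E\big[Z_k\,\psi_n(W[k,\infty))\big]\le\E\sum_{w\in\iota^v}\ell_w(W(k))\,\psi_n(w).
\end{equation}
Given $W$ and $\omega$, let $W'$ have law $\Q_{W(k)}$, and define $\chi_n$ like $\phi_n$, with $\V^v\setminus(W\cup W')$ in place of $\V^v$. By \eqref{eq:palm} and \eqref{eq:mecke}, the left side of \eqref{eq:switch} is $v\,\E\chi_n(W[k,\infty))$ and the right side is $v\,\E\chi_n(W')$. Exchanging $W[k,\infty)$ and $W'[0,\infty)$ preserves the law of $(W,W')$ and does not change $W\cup W'$. Therefore
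\[
\E\chi_n(W[k,\infty))=\E\chi_n(W'[0,\infty))\le\E\chi_n(W'),
\]
which proves \eqref{eq:switch}.

Fix $m$, and set $\lambda_w=\frac1m\sum_{k=1}^m\ell_w(W(k))$ and $Z=\sum_{w\in\iota^v}\lambda_w=\frac1m\sum_{k=1}^mZ_k$. Given $W$, the Poisson sum $Z$ has mean $v$ and variance $v\int\lambda_w^2\,\nu(dw)$. By \eqref{eq:moments},
\[
\varepsilon_m^2:=\E(Z-v)^2=\E\sum_{w\in\iota^v}\lambda_w^2\le\frac{2v}{m^2}\sum_{j,k=1}^m\E\,g(W(j),W(k)).
\]
Since $\E\,g(W(j),W(k))=\sum_{i\ge|j-k|}p_i(o,o)$, transience gives $\varepsilon_m\to0$ as $m\to\infty$.

By subadditivity,
\[
v\,\psi_n(W[0,\infty))\le|Z-v|+Z\,\psi_n(W[0,m])+\frac1m\sum_{k=1}^mZ_k\,\psi_n(W[k,\infty)).
\]
Take expectations, and apply \eqref{eq:switch}, the Cauchy--Schwarz inequality and $\psi_n^2\le\psi_n$:
\begin{equation}\label{eq:an}
va_n\le\varepsilon_m+\E\big[Z\,\psi_n(W[0,m])\big]+\varepsilon_m\Big(\E\sum_{w\in\iota^v}\psi_n(w)\Big)^{1/2}.
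\end{equation}
The middle term tends to $0$ as $n\to\infty$ by dominated convergence. To bound the last one, let $L=\sum_{w\in\iota^v}\ell_w(x)$ and let $M_y$ be the number of trajectories of $\iota^v$ meeting $B(y,R)$. Both are square integrable. By \eqref{eq:mecke}, the Cauchy--Schwarz inequality and \eqref{eq:stationary},
\[
v\,\E\sum_{w\in\iota^v}\psi_n(w)\le\E\Big[L\sum_yq_n(o,y)M_y\Big]\le\big(\E L^2\big)^{1/2}\big(\E M_o^2\big)^{1/2}.
\]
This bound does not depend on $n$ or $m$. Letting $n\to\infty$ and then $m\to\infty$ in \eqref{eq:an} gives $a_n\to0$.
\end{proof}

Let $\mathcal G_v$ be the $\sigma$-algebra generated by $\iota^v$ and by the labeled trajectories with label greater than $v$. Given $\mathcal G_v$, the labels of the trajectories in $\iota^v$ are independent and uniform on $(0,v]$.

\begin{proposition}\label{prop:01}
Let $f$ be a cluster property at level $v$ that vanishes outside $\V^v_\infty$. For every $x$, $f(\omega,x)$ is almost surely equal to a $\mathcal G_v$-measurable random variable.
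\end{proposition}

\begin{proof}
We omit $\omega$ from the notation. Let $\bar f(x)$ be the integral of $f(x)$ over the labels of all trajectories of $\iota^v$. Let $f_R(x)$ be its integral over the labels of those that avoid $B(x,R)$. These functions are invariant and vanish outside $\V^v_\infty$, and $\bar f$ is constant on each cluster of $\V^v$. By martingale convergence, $\delta_R=\E|f(o)-f_R(o)|\to0$.

We have $f(y)=f(o)$ whenever $q_n(o,y)>0$. Hence, by \eqref{eq:stationary},
\[
\E\bar f(o)=\E\sum_yq_n(o,y)f(o)f(y)\le\E\sum_yq_n(o,y)f_R(o)f_R(y)+2\delta_R.
\]
Suppose that $q_n(o,y)>0$ and that no trajectory of $\iota^v$ meets both $B(o,R)$ and $B(y,R)$. This is a $\mathcal G_v$-measurable event. On it, $f_R(o)$ and $f_R(y)$ are conditionally independent given $\mathcal G_v$, both with mean $\bar f(o)$. Thus
\[
\E\bar f(o)\le\E\bar f(o)^2+2\delta_R+\E\sum_{w\in\iota^v}\one\{w\cap B(o,R)\ne\emptyset\}\,\phi_n(w).
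\]
Let $n\to\infty$, using Lemma~\ref{l:separation}, and then $R\to\infty$. We obtain $\E[\bar f(o)(1-\bar f(o))]=0$, so $f(o)=\bar f(o)$ almost surely.
\end{proof}

The passage from this zero-one law to the comparison of different clusters follows the treatment of robust properties in \cite{HPS}.

\begin{proposition}\label{prop:constant}
Let $0<u<s$ and let $h$ be a cluster property at level $u$. Almost surely, $h(\omega,\cdot)$ is constant on $\V^s_\infty$.
\end{proposition}

\begin{proof}
Since $\V^s\subseteq\V^u$, Proposition~\ref{prop:01} applies at level $s$ to $h(\omega,x)\one\{x\in\V^s_\infty\}$. So, for given $x,y$, the event
\[
A=\{x,y\in\V^s_\infty,\ h(\omega,x)\ne h(\omega,y)\}
\]
belongs to $\mathcal G_s$ up to a null set. Let $K$ be a path from $x$ to $y$, and let $M$ be the number of trajectories of $\iota^s$ meeting $K$. Then $\P[K\subseteq\V^u\mid\mathcal G_s]=(1-u/s)^M>0$. But $A$ is disjoint from $\{K\subseteq\V^u\}$, so $\P[A]=0$.
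\end{proof}

\subsection{Ruling out newborn clusters}

\begin{definition}
A \emph{newborn cluster at level $b>0$} is an infinite cluster of $\V^b$ that is disjoint from $\V^u_\infty$ for every $u>b$.
\end{definition}

The level $b$ may be random. If $x$ lies in a newborn cluster at level $b$, then $b=\sup\{u:x\in\V^u_\infty\}$. So $x$ lies in at most one newborn cluster. We denote it by $C(x)$, and put $C(x)=\emptyset$ if there is none.

Our first lemma says that a set resembling a newborn cluster cannot be attached to $\V^v_\infty$ through finitely many vertices.

\begin{lemma}\label{l:attached}
Fix $v>0$. Almost surely, there is no pair of a level $b\in(0,v)$ and an infinite connected set $C\subseteq\V^b$ such that
\begin{enumerate}[(i)]
\item the set $F=(\overline C\setminus C)\cap\V^b$ is finite;
\item for every $u>b$, all components of $C\cap\V^u$ are finite;
\item $C$ is connected to $\V^v_\infty$ in $\V^b$.
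\end{enumerate}
\end{lemma}

\begin{proof}
Define the \emph{height} of a finite path as the minimum of $T$ over its vertices. Suppose that among the paths from $x$ to $\V^v_\infty$ there is one of maximal height. Then let $x$ send a unit mass, divided equally among the endpoints of the shortest such paths of maximal height. We show that if a pair $(b,C)$ exists, then some vertex receives infinite mass.

For $u>b$, let $C_u$ be the set of vertices of $C$ connected to $F$ in $\V^u$. It is finite by (i) and (ii). Also $C\cap\V^v_\infty\subseteq C_v$ by (ii). So every path in $\V^b$ from $C$ to $\V^v_\infty$ meets the finite set $F'=F\cup C_v$. By (iii), there are $c\in(b,v)$ and $L<\infty$ such that each $z\in F'$ is joined to $\V^v_\infty$ by a path $\pi_z$ in $\V^c$ of length at most $L$.

Let $x\in C\setminus C_c$, and let $\beta$ be the supremum of the heights of paths from $x$ to $F'$. Then $b<\beta\le c$. For $u\in(b,\beta)$, any such path of height greater than $u$, stopped on reaching $F'$, lies in the finite set $C_u\cup F$. Hence $\beta$ is attained. Appending a path $\pi_z$ shows that $\beta$ is also the maximal height of a path from $x$ to $\V^v_\infty$.

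A path of height $\beta$ from $x$ to $\V^v_\infty$ meets $F'$, say first at $z$. Replacing its remainder by $\pi_z$ does not lower its height. So the shortest such paths end within distance $L$ of $F'$. Thus each of the infinitely many vertices of $C\setminus C_c$ sends a unit mass into one finite set.
\end{proof}

\begin{lemma}\label{l:contacts}
Let $G$ be nonamenable. Almost surely, for every newborn cluster $C$, at any level $b$:
\begin{enumerate}[(a)]
\item for every $x$, $\mathsf P_x$-almost surely the walk visits $\overline C$ finitely often;
\item every trajectory of $\iota^b$ visits $\overline C$ finitely often.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a newborn cluster $C$ at level $b$, let $b_k$ be the smallest multiple of $2^{-k}$ greater than $b$. As $C$ ranges over all newborn clusters, the components of $C\cap\V^{b_k}$ form an invariant family of disjoint finite sets $D_k(x)$, and $D_k(x)\uparrow C(x)$. By \eqref{eq:schramm} and monotone convergence,
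\[
\E\sum_{y\in C(o)}g(o,y)\le\frac1{1-\rho}.
\]
Thus, almost surely, $\sum_{y\in C}g(x,y)<\infty$ for every newborn cluster $C$ and every $x\in C$. Moving either argument of $g$ to a neighbor changes its value by a factor of at most $d$. So $\sum_{y\in\overline C}g(x,y)<\infty$ for every $x\in V$, which proves (a).

\smallskip

(b) We first show that the following event $\mathcal A$ has probability one: for every newborn cluster $C$ and every trajectory $w$ of $\omega$, the set $\{n:w(n)\in\overline C\}$ is finite or unbounded in both directions.

Fix an integer $M$. For each $w\in\iota^M$ that meets $B(x,1)$ and has a last visit to $\overline{C(x)}$, let $x$ send a unit mass to the location of that visit. The expected mass sent is at most $M\capa(B(o,1))$. If some $w\in\iota^M$ visits $\overline C$ infinitely often and has a last visit, then the location of this visit receives infinite mass. So this almost surely does not happen, and the same argument applies to first visits. Hence $\P[\mathcal A]=1$.

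By Lemma~\ref{l:modify}(b), the event $\mathcal A'$ that every switching of the configuration lies in $\mathcal A$ also has probability one. Take $\omega\in\mathcal A$ for which part (a) holds, and for which Lemma~\ref{l:modify}(a) holds with $\mathcal A'$. Suppose that $C$ is newborn at level $b$ and that $w\in\iota^b$ visits $\overline C$ infinitely often. Then it does so at arbitrarily negative times. By the choice of $\omega$, there are a path $w'$ with $w'(0)=w(0)$ and a label $t'<b$ such that $w'$ visits $\overline C$ finitely often and
\[
\omega'=\omega+\delta_{(w',t')}\in\mathcal A'.
\]
The set $C\setminus w'$ is obtained by removing finitely many vertices from $C$, so it has finitely many components. For one of them, say $C_1$, the trajectory $w$ visits $\overline{C_1}$ at arbitrarily negative times. In particular $C_1$ is infinite, and it is a newborn cluster of $\omega'$ at level $b$.

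Now switch $w$ and $w'$ at time $0$. Both labels are at most $b$, so the vacant sets at levels $u\ge b$ do not change, and $C_1$ is still newborn. The trajectory made of the past of $w$ and the future of $w'$ visits $\overline{C_1}$ infinitely often and has a last visit. This contradicts $\omega'\in\mathcal A'$.
\end{proof}

\begin{proposition}\label{prop:newborn}
Almost surely, there is no newborn cluster at any level $b\in(0,u_*)$.
\end{proposition}

\begin{proof}
Take $\omega$ outside a null set chosen so that the following hold. For every rational $v<u_*$, the set $\V^v_\infty$ is nonempty, and the conclusion of Lemma~\ref{l:attached} holds for every finite modification of $\omega$; this is possible by Lemma~\ref{l:modify}(b). Moreover, $\omega$ satisfies the almost sure statements quoted below.

Suppose that $C$ is newborn at level $b<u_*$. Choose a rational $v\in(b,u_*)$ and a finite connected set $K$ meeting both $C$ and $\V^v_\infty$. Let $w_1,\dots,w_j$ be the trajectories of $\iota^b$ that meet $K$. We modify them to obtain a configuration $\omega'$ whose function $T'$ satisfies
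\begin{equation}\label{eq:goal}
T'\ge T,\qquad T'=T\text{ on }C,\qquad T'>b\text{ on }K,\qquad\big|\{x\in\overline C:T'(x)\ne T(x)\}\big|<\infty.
\end{equation}
All vertices of $\overline C\setminus C$ have $T\le b$. So \eqref{eq:goal} implies that $(b,C)$ satisfies (i)--(iii) of Lemma~\ref{l:attached} in $\omega'$, which is a contradiction.

If $G$ is nonamenable, delete $w_1,\dots,w_j$. These trajectories avoid $C$, and by Lemma~\ref{l:contacts}(b) they visit $\overline C$ finitely often. This gives \eqref{eq:goal}.

If $G$ is amenable, we use the rerouting idea of \cite{MS}. Almost surely, for every rational $\varepsilon>0$, the set $\I^\varepsilon$ is connected, by Proposition~\ref{prop:known}(a). Also, every trajectory with label greater than $\varepsilon$ visits $\I^\varepsilon$ at arbitrarily large positive and negative times, by \eqref{eq:palm}, \eqref{eq:mecke} and \eqref{eq:freq}. Choose a rational $\varepsilon\in(0,b)$ with $K\subseteq\V^\varepsilon$; the labels of the $w_i$ then exceed $\varepsilon$. For each $i$, take a finite segment of $w_i$ that contains all its visits to $K$ and has both endpoints in $\I^\varepsilon$. Replace it by a path in $\I^\varepsilon$. The new paths avoid $K$ and $C$, and they do not change $T$ on $\I^\varepsilon$. So $T$ changes only on the removed segments, where it can only increase. Again \eqref{eq:goal} holds.
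\end{proof}

\subsection{The critical level on nonamenable graphs}

Let $G$ be nonamenable. We first record that
\begin{equation}\label{eq:caplower}
\capa(K)\ge(1-\rho)|K|\quad\text{for finite }K\subset V.
\end{equation}
Indeed, the equilibrium measure $e_K(x)=\mathsf P_x[X_n\notin K\text{ for all }n\ge1]\one_K(x)$ has mass $\capa(K)$ and satisfies $ge_K=1$ on $K$. The operator $g$ is positive definite with norm at most $1/(1-\rho)$. Hence
\[
|K|^2=\langle\one_K,ge_K\rangle^2\le\langle\one_K,g\one_K\rangle\langle e_K,ge_K\rangle\le\frac{|K|\,\capa(K)}{1-\rho}.
\]

\begin{proposition}\label{prop:critical}
If $G$ is nonamenable, then $0<u_*<\infty$ and $\theta(u_*)=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:cap} and \eqref{eq:caplower}, the expected number of self-avoiding paths of length $n$ from $o$ in $\V^u$ is at most $d^ne^{-u(1-\rho)n}$. So $u_*<\infty$, as was shown in \cite{Teixeira-RI}. If $\theta(u)=0$, then \eqref{eq:schramm} with $n=1$, applied to the clusters of $\V^u$, gives $e^{-2u}\le\rho$. So $u_*>0$.

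Suppose that $\theta(u_*)>0$. Almost surely, all infinite clusters of $\V^{u_*}$ are newborn. An independent walk visits their union infinitely often, by \eqref{eq:freq}, and each of them finitely often, by Lemma~\ref{l:contacts}(a). So there are infinitely many of them.

For $x\in\V^{u_*}$, let $A_x$ be the ball of radius $r$ around $x$ in the graph metric of its cluster. Call $x$ an \emph{$r$-trifurcation} if removing $A_x$ from this cluster leaves at least three infinite components. Take a finite connected set $K$ meeting three infinite clusters $C_1,C_2,C_3$, and delete the trajectories of $\iota^{u_*}$ that meet $K$. The three clusters become part of one. By Lemma~\ref{l:contacts}(b), each $C_i$ is attached to the rest of it through finitely many newly vacant vertices. So the new configuration has an $r$-trifurcation for some $r$. By Lemma~\ref{l:modify}(b), we can fix $r$ such that $o$ is an $r$-trifurcation with positive probability.

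We now apply the counting argument of Burton and Keane \cite{BK} inside finite clusters. For $u>u_*$, let $\mathcal T_u$ be the set of $r$-trifurcations $x$ with $A_x\subseteq\V^u$. Let $D$ be a cluster of $\V^u$ meeting $\mathcal T_u$; it is finite. Choose
\[
j\ge|\mathcal T_u\cap D|/|B(o,2r+1)|
\]
points of $\mathcal T_u\cap D$ at mutual distances greater than $2r+1$. Remove their balls $A_x\subseteq D$ from the cluster of $\V^{u_*}$ containing $D$.

At least $j+2$ infinite components remain. To see this, form the adjacency graph of the $j$ balls and the remaining components, and take a minimal subtree containing all the infinite components. Its leaves are infinite components, and each ball is a node of degree at least three in it.

Each of these components contains a vertex of $\V^{u_*}\setminus\V^u$ adjacent to $D$. Hence
\[
|\mathcal T_u\cap D|\le|B(o,2r+1)|\sum_{x\in D}\big|\{y\in B(x,1):u_*<T(y)\le u\}\big|.
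\]
By \eqref{eq:average},
\[
\P[o\in\mathcal T_u]\le(d+1)\,|B(o,2r+1)|\;\P[u_*<T(o)\le u].
\]
As $u\downarrow u_*$, the right side tends to $0$, while the left side tends to the probability that $o$ is an $r$-trifurcation. This is a contradiction.
\end{proof}

\subsection{Conclusion of the proofs}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from mixing and Proposition~\ref{prop:trichotomy}. Let $G$ be unimodular.

(a) Fix rationals $0<u<s<v<u_*$. The indicator that $x$ is connected to $\V^v_\infty$ in $\V^u$ is a cluster property at level $u$. It equals $1$ on $\V^v_\infty$, which is almost surely a nonempty subset of $\V^s_\infty$. By Proposition~\ref{prop:constant}, almost surely, for all such triples,
\begin{equation}\label{eq:rational}
\text{every vertex of $\V^s_\infty$ is connected to $\V^v_\infty$ in $\V^u$.}
\end{equation}
Now let $0<b<v<u_*$ be arbitrary, and let $C$ be an infinite cluster of $\V^b$. After increasing $v$, we may assume that it is rational. By Proposition~\ref{prop:newborn}, $C$ meets $\V^s_\infty$ for some $s>b$. After decreasing $s$, we may assume that it is rational and less than $v$. By \eqref{eq:rational} with a rational $u\in(b,s)$, the cluster $C$ meets $\V^v_\infty$. It therefore contains an infinite cluster of $\V^v$.

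(b) By (a), almost surely $N$ is nondecreasing on $(0,u_*)$. For each fixed $u$ in this interval, $N(u)$ is almost surely equal to a constant, which is $1$ or $\infty$. Let $u_1$ be the supremum of the levels $u\in(0,u_*)$ at which this constant is $1$. Then (b) holds almost surely at all rational levels. It extends to all levels by the monotonicity of $N$ below $u_*$, and by that of $\V^u$ above $u_*$.

(c) Proposition~\ref{prop:known}(b) gives $u_1=u_*$, and also $N(u_*)\le1$ almost surely if $0<u_*<\infty$. All other levels are covered by (b).

(d) This is Proposition~\ref{prop:critical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indist}]
If $u\ge u_*$, then $N(u)\le1$ almost surely by Theorem~\ref{thm:main}. Otherwise fix $s\in(u,u_*)$. Every infinite cluster of $\V^u$ meets $\V^s_\infty$, by Theorem~\ref{thm:main}(a). The cluster property is constant on $\V^s_\infty$, by Proposition~\ref{prop:constant}.
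\end{proof}

\begin{remark}\label{rem:continuity}
The function $\theta$ is the decreasing limit of the probabilities that $o$ is connected to distance $R$ in $\V^u$. These are continuous and nonincreasing in $u$, so $\theta$ is left-continuous. By Proposition~\ref{prop:newborn}, $\V^u_\infty=\bigcup_{s>u}\V^s_\infty$ for $u<u_*$, so $\theta$ is continuous on $(0,u_*)$. If $G$ is nonamenable, Proposition~\ref{prop:critical} then shows that $\theta$ is continuous on $(0,\infty)$.
\end{remark}

\section{Proof of Theorem~\ref{thm:converse}}\label{sec:converse}

\subsection{Cost greater than one}

We follow the argument for Bernoulli percolation in \cite{Lyons}. Suppose that $u_1=u_*$, and let $0<u<u_*$. Let $H$ consist of all edges within the connected set $\V^u_\infty$ and, for each vertex outside it, of one edge to a uniformly chosen neighbor closer to $\V^u_\infty$. Then $H$ is a connected spanning subgraph with invariant law. By \eqref{eq:MTP},
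\[
\tfrac12\E[\deg_H(o)]\le1+\tfrac d2\,\theta(u).
\]
By Proposition~\ref{prop:critical} and Remark~\ref{rem:continuity}, $\theta(u)\to0$ as $u\uparrow u_*$. Hence $\mathrm{cost}(G)\le1$.

\subsection{Small spectral radius}

Assume that $\rho\log d\le\frac1{10}$. Since $\rho^2\ge p_2(o,o)=1/d$, this forces $d>1000$ and hence $\rho<0.015$. Put
\[
u=\log(d/3),\qquad\lambda=e^{-(1-\rho)u},\qquad\kappa=d\lambda\rho.
\]
Then $d\lambda\le3d^\rho<3.4$ and $\kappa<0.06$. By \eqref{eq:cap} and \eqref{eq:caplower}, any given $n$ vertices all lie in $\V^u$ with probability at most $\lambda^n$. We show that $N(u)=\infty$ almost surely.

Summing over self-avoiding paths, the probability that $o$ and $y$ are connected in $\V^u$ is at most
\[
\sum_{n\ge0}(d\lambda)^np_n(o,y)\le\sum_{n\ge\mathrm{dist}(o,y)}\kappa^n,
\]
which tends to $0$ as $y\to\infty$. If $N(u)=1$, this probability is at least $\P[o,y\in\V^u_\infty]$, which tends to $\theta(u)^2>0$ by mixing. So $N(u)\ne1$.

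Suppose that $N(u)=0$. The expected number of edges at $o$ with both endpoints in $\V^u$ is at least $de^{-2u}=9/d$. Each such edge is a bridge of its cluster or lies on a cycle in it. A finite graph has fewer bridges than vertices, so by \eqref{eq:average} the expected number of bridges at $o$ is at most $2\lambda$. For $n\ge2$ we have $p_n(o,o)\le\rho^{n-2}\sum_yp_1(o,y)^2=\rho^{n-2}/d$. So the expected number of edges at $o$ that lie on cycles in $\V^u$ is at most
\[
\sum_{n\ge3}(d\lambda)^np_n(o,o)\le d\lambda^2\frac\kappa{1-\kappa}.
\]
Multiplying by $d$, we obtain $9\le2d\lambda+(d\lambda)^2\kappa/(1-\kappa)<8$, which is false.

Thus $N(u)=\infty$. By Theorem~\ref{thm:main}(b) and (d), $u_1\le u<u_*$. This completes the proof of Theorem~\ref{thm:converse}(a).

\subsection{Adding edges}

We use level sets of $p_k$, following Thom \cite{Thom}. The positive values of $p_k$ lie in $[d^{-k},1]$, which is covered by $m_k=\lfloor k\log_2d\rfloor+1$ intervals of the form $(2^{-j-1},2^{-j}]$. So for some $j$ the symmetric invariant matrix
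\[
A(x,y)=\one\{2^{-j-1}<p_k(x,y)\le2^{-j}\}
\]
satisfies $\sum_yA(o,y)p_k(o,y)\ge1/m_k$. Its row sum $\Delta$ is then at least $2^j/m_k$, and
\[
\sqrt\Delta\le\|A\|\le2^{j+1}\rho^k\le2m_k\rho^k\Delta.
\]
Hence $\|A\|/\Delta$ and $1/\Delta$ are both exponentially small in $k$.

Let $G_k$ be the simple graph obtained from $G$ by joining all $x\ne y$ with $A(x,y)=1$. The new edges have length at most $k$. Since $\Aut(G)\subseteq\Aut(G_k)$, the graph $G_k$ is vertex-transitive and unimodular. Its degree $d_k$ satisfies $\Delta-1\le d_k\le d^{k+1}$, and its spectral radius satisfies
\[
\rho_k\le\frac{\|A\|+d}{\Delta-1}.
\]
So $\rho_k\log d_k\to0$, and part (a) applies to $G_k$ for large $k$. This proves part (b).

If $G$ is a Cayley graph of a group, then so is $G_k$. Thus every nonamenable finitely generated group has a Cayley graph on which $N(u)=\infty$ for an interval of levels. All Cayley graphs of an amenable group are amenable, so the last assertion of Theorem~\ref{thm:converse} follows from Theorem~\ref{thm:main}(c).\qed

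\end{document}
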